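\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Dh}{\hat{\mathbb D}}
\newcommand{\Vc}{\mathcal V}
\newcommand{\V}{\hat{\mathcal V}}
\newcommand{\Dc}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Lenard-Balescu thermalization in a toy model]{Lenard-Balescu thermalization in a toy model:\\a short proof by a weighted energy estimate}
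\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duerinckx and Le Bihan derived a linear Fokker-Planck equation, on times of order~$N$, from a truncated BBGKY hierarchy that models a tagged particle in a mean-field background at equilibrium. Their proof goes through a renormalized diagrammatic expansion. We give a short and self-contained proof based on one weighted energy estimate in Fourier variables. The weight measures how far the velocity frequency of the tagged particle is from a convex cone determined by the wave vectors of the background. We recover both known rates under weaker assumptions on the dimension and on the data, and we also obtain convergence for every positive diffusion constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
A tagged particle in a homogeneous mean-field gas of $N$ particles at equilibrium feels no average force. According to Lenard-Balescu theory, fluctuations of the force make its velocity diffuse on times $t\sim N$. For Newtonian dynamics, Duerinckx and Saint-Raymond~\cite{DSR} confirmed this prediction on shorter times $t\sim N^r$, with $r>0$ small. The obstacle on longer times is filamentation. Correlations develop fine oscillations in velocity, while the BBGKY hierarchy couples them through velocity derivatives.

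Duerinckx and Le Bihan~\cite{DLB} introduced a simplified hierarchy that retains this difficulty, and they reached the timescale $t\sim N$ for it. They resum part of the Dyson series into renormalized propagators and prove analyticity and hypoelliptic bounds for these. They then estimate Feynman diagrams whose length grows with the order of the hierarchy. The purpose of this note is to prove their theorem by an elementary energy method.

\subsection{The simplified hierarchy}
Fix a dimension $d\ge2$, a truncation order $m_0\ge1$, constants $\beta,\kappa>0$, and a nonzero real radial potential $\Vc\in C^\infty_c(\R^d)$. Set
\[M(v):=(\tfrac\beta{2\pi})^{\frac d2}e^{-\frac\beta2|v|^2},\qquad \Dc_j:=\nabla_{v_j}-\tfrac\beta2v_j,\qquad \V(k):=\int_{\R^d}e^{-ik\cdot x}\Vc(x)\,dx,\qquad d^*k:=\tfrac{dk}{(2\pi)^d}.\]
The unknowns $G^N_m$, $0\le m\le m_0$, depend on time and on $(x_j,v_j)_{0\le j\le m}\in(\R^d\times\R^d)^{m+1}$. They are invariant under spatial translations and symmetric in the background labels $1,\ldots,m$. The model of~\cite[Section~1.3]{DLB} reads
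\begin{multline}\label{eq:model}
\partial_tG^N_m+\sum_{j=0}^m\Big(v_j\cdot\nabla_{x_j}-\tfrac\kappa N\Dc_j\cdot\Dc_j\Big)G^N_m
=\frac1N\sum_{l=1}^m\sum_{\substack{0\le j\le m\\ j\ne l}}\nabla\Vc(x_j-x_l)\cdot\Dc_jG^N_{m-1}\big((x_i,v_i)_{i\ne l}\big)\\
+\sum_{j=0}^m\int_{\R^{2d}}\nabla\Vc(x_j-x_{m+1})\cdot\Dc_jG^N_{m+1}\,M(v_{m+1})\,dx_{m+1}dv_{m+1},
\end{multline}
where $G^N_m:=0$ for $m<0$ or $m>m_0$. Initially, $G_0^N=\mathfrak G(v_0)$ and $G_m^N=0$ for $m\ge1$. The limit equation is
\begin{equation}\label{eq:FP}
\partial_\tau G_0=\Dc_0\cdot(\kappa\Id+A_0)\Dc_0G_0,\qquad G_0|_{\tau=0}=\mathfrak G,
\end{equation}
with the Landau diffusion tensor
\begin{equation}\label{eq:Landau}
A_0:=B_0\ast M,\qquad B_0(v):=\frac{\Lambda_\Vc}{|v|}\Big(\Id-\frac{v\otimes v}{|v|^2}\Big),\qquad\Lambda_\Vc:=\frac{\pi\omega_{d-1}}{d\omega_d}\int_{\R^d}|k|\V(k)^2\,d^*k.
\end{equation}
Here $\omega_n$ is the volume of the unit ball of $\R^n$.

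\subsection{Main result}
We write $\lesssim$ for an inequality up to a constant that depends only on the fixed parameters $d,m_0,\beta,\kappa,\Vc$.

\begin{theor}\label{th:main}
There is a constant $C_{m_0}>0$, depending only on $m_0$, such that the following holds with
\begin{equation}\label{eq:kappa0}
\kappa_0:=C_{m_0}C_\Vc,\qquad C_\Vc:=\sqrt\beta\int_{\R^d}|k|\V(k)^2\,d^*k,\qquad\theta:=\min\{1,\kappa/\kappa_0\}.
\end{equation}
Given $\mathfrak G\in C^\infty_c(\R^d)$ and $N\ge1$, set $\g:=\sqrt M\mathfrak G$ and
\[\Err_N:=\Big(\int_0^\infty e^{-2\tau}\|G_0^N(N\tau)-G_0(\tau)\|_{L^2(M\,dv)}^2\,d\tau\Big)^\frac12.\]
\begin{enumerate}[(i)]
\item If $d\ge m_0+1$, then $\Err_N\lesssim N^{-\frac\theta{12}}\|\g\|_{H^4}$. In particular, $G_0^N(N\cdot)\to G_0$ in $L^2_{\rm loc}(\R^+;L^2(M\,dv))$ for every $\kappa>0$, and the rate is $N^{-\frac1{12}}$ for $\kappa\ge\kappa_0$.
\smallskip
\item If $d\ge m_0+13$ and $\kappa\ge\kappa_0$, then $\Err_N\lesssim N^{-1}\|\g\|_{H^6}$. For $m_0=1$, this holds for all $d\ge2$ and $\kappa>0$.
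\end{enumerate}
\end{theor}

The proof has three ingredients.
\begin{enumerate}[---]
\item \emph{A geometric weight.} We define an explicit function $\rho$ of the Fourier variables that never increases along free transport. In a collision, it changes by a factor whose moments are bounded.
\smallskip
\item \emph{An energy estimate.} Powers of $\rho$ are propagated uniformly in $N$. The collision terms are absorbed by the velocity diffusion together with a bounded multiplier that records phase mixing.
\smallskip
\item \emph{Two Duhamel steps.} Higher correlations act on the tagged particle only along half-lines on which $\rho$ grows linearly. One use of the free Duhamel formula then gives~(i), and a second one gives~(ii), whatever the value of $m_0$.
\end{enumerate}

\begin{rem}[Comparison with the original statement]
Theorem~\ref{th:main} contains~\cite[Theorem~1.3]{DLB}. There, the rate $N^{-1/12}$ is obtained for $d\ge2$ if $m_0=1$, for $d\ge8$ if $m_0=2$, and for $d\ge28m_0+70$ otherwise, and the rate $N^{-1}$ is obtained for $d\ge28m_0+147$. The data are measured by $\|\jp{(\nabla_v,v)}^n\mathfrak G\|_{L^2(M\,dv)}$ with $n\ge4m_0+10$. This controls $\|\g\|_{H^6}$, since $\nabla(\sqrt M\mathfrak G)=\sqrt M\Dc_0\mathfrak G$. Two hypotheses need a comment.
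\begin{enumerate}[---]
\item For $m_0\ge2$, the lower bound on $\kappa$ is printed in that theorem as $C_{m_0}\int|k|\V(k)\,dk$. The hypothesis used in its proof is $\kappa\ge C\int|k|\V(k)^2dk$, where $C$ may depend on $d,\beta,m_0$ and on norms of~$\Vc$; see~\cite[Propositions~4.3, 4.4, 4.6]{DLB}. Our condition $\kappa\ge\kappa_0$ is this hypothesis, with the dependence of $C$ made explicit. As $\V^2\le\|\Vc\|_{L^1}|\V|$, it also follows from the printed one, read with $|\V|$ and with the same convention on constants.
\item Radial symmetry of $\Vc$ is implicit in~\cite{DLB}, where it is needed for formula~\eqref{eq:Landau}. If $\Vc$ is only even, our proof applies with $A_0$ defined by~\eqref{eq:A0} and with $\sup_{|k'|=|k|}\V(k')^2$ in place of $\V(k)^2$ in~\eqref{eq:kappa0}.
\end{enumerate}
As in~\cite{DLB}, we need the truncation, a positive $\kappa$, and a dimension that grows with $m_0$.
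\end{rem}

\begin{rem}[Related work]
We take from~\cite{DLB} the rescaling, the use of the Laplace transform, and the idea of exploiting the velocity average in the annihilation operator. The operator $SRS^*$ below is their hat operator, and Section~\ref{sec:limit} reproves its positivity and convergence. The convex geometry of wave vectors also appears in~\cite[Sections~2.7 and~6.2]{DLB}, where it serves to choose a contour deformation for each diagram. What is new here is the weight $\rho$, which puts such geometric information into an estimate on the full solution.

The bounded multiplier is a ghost weight in the sense of Alinhac~\cite{Al}, in the Fourier form used for shear flows in~\cite{BGM,BVW}. Similar multipliers give velocity averaging lemmas~\cite{JLT,AL}. Separating incoming from outgoing states by a monotone observable is a classical idea in scattering theory; see~\cite{Mo}. Weighted energy estimates on hierarchies have been used for mean-field limits with singular forces, with velocity diffusion in~\cite{BJS} and with Morawetz-type weights in~\cite{NN}. Finally, Bodineau and Le Bris~\cite{BLB} derive the linear Landau equation for a tagged particle in a free gas by a pathwise method, for $d\ge4$ and without added diffusion. No result from these works is used in the proof.
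\end{rem}

\section{Strategy of the proof}

\subsection{Rescaled Fourier reformulation}
We take the Fourier transform in both positions and velocities. Let $\Dh^{m+1}$ be the set of points $z=(k,\eta)=(k_j,\eta_j)_{0\le j\le m}$ with $\sum_jk_j=0$, endowed with the measure $d^*k_1\ldots d^*k_m\,d\eta_0\ldots d\eta_m$. On this set, define
\[g_m(\tau,k,\eta):=\sqrt{\tfrac{N^m}{m!}}\,(2\pi)^{-\frac{d(m+1)}2}\int\delta(x_0)\,e^{-ik\cdot x+i\eta\cdot v}\sqrt{M^{\otimes m+1}(v)}\,G^N_m(N\tau,x,v)\,dxdv.\]
The operators $v\cdot\nabla_x$ and $\Dc_j$ become $k\cdot\nabla_\eta$ and $-i\eta_j$. The velocity transform is unitary. It sends $\g$ to a function that we denote by $\hat\g$, and it sends $\sqrt M$ to
\[\mu(\xi):=(\tfrac2{\pi\beta})^\frac d4e^{-|\xi|^2/\beta}.\]
For $z\in\Dh^{m+1}$, $0\le j\le m$, and $\zeta=(q,\xi)\in\R^{2d}$, let $z\oplus_j\zeta\in\Dh^{m+2}$ be obtained from $z$ by replacing $k_j$ with $k_j-q$ and appending $(k_{m+1},\eta_{m+1}):=(q,\xi)$. With $d\zeta:=d^*q\,d\xi$, the map $(z,\zeta)\mapsto z\oplus_j\zeta$ is a measure-preserving bijection. For $f$ on $\Dh^{m+2}$, set
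\[b(\zeta):=q\V(q)\mu(\xi),\qquad J_jf(z):=\int b(\zeta)f(z\oplus_j\zeta)\,d\zeta,\qquad Sf:=\sqrt{m+1}\sum_{j=0}^m\eta_j\cdot J_jf.\]
The operator $J_j$ is bounded on $L^2$, and its adjoint acts on vector fields by $J_j^*h(z\oplus_j\zeta)=b(\zeta)\cdot h(z)$. On symmetric functions, the adjoint of $S$ is
\begin{equation}\label{eq:Sstar}
S^*f=\sqrt{m+1}\,\operatorname{Sym}\sum_{j=0}^mJ_j^*(\eta_jf),
\end{equation}
where $\operatorname{Sym}$ averages over permutations of the background labels. The hierarchy~\eqref{eq:model} takes the form
\begin{equation}\label{eq:hier}
\big(\partial_\tau+Nk\cdot\nabla_\eta+\kappa|\eta|^2\big)g_m=\sqrt N\big(Sg_{m+1}-S^*g_{m-1}\big),\qquad0\le m\le m_0,
\end{equation}
with $g_0(0)=\hat\g$ and $g_m(0)=0$ for $m\ge1$.

We recall the standard meaning of this equation. For a source $f\in L^2_{\rm loc}(\R^+;L^2)$ and data in $L^2$, the equation $(\partial_\tau+Nk\cdot\nabla_\eta+\kappa|\eta|^2)g=f$ is an ODE along almost every characteristic. Let $w\ge0$ be a bounded weight that is locally Lipschitz and nonincreasing along characteristics. Differentiating $w|g|^2$ along them and integrating gives
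\begin{equation}\label{eq:energy}
\frac d{d\tau}\int w|g|^2+\int\big(2\kappa|\eta|^2w-Nk\cdot\nabla_\eta w\big)|g|^2=2\Re\int w\bar gf.
\end{equation}
All terms are locally integrable in time, since the two contributions to the second integral are nonnegative. We also have $\|Sf\|_{L^2}+\|S^*f\|_{L^2}\lesssim\||\eta|f\|_{L^2}$. Picard iteration on short time intervals, based on~\eqref{eq:energy} with $w=1$, thus gives a unique solution of~\eqref{eq:hier} with
\[g_m\in C_b(\R^+;L^2),\qquad|\eta|g_m\in L^2(\R^+;L^2).\]
These bounds are global because the collision terms cancel in the sum over $m$ when $w=1$.

\subsection{Equation for the tagged particle}
For $\lambda=1+i\alpha$, $\alpha\in\R$, let $u_m:=\int_0^\infty e^{-\lambda\tau}g_m(\tau)\,d\tau$. The Duhamel formula gives
\begin{equation}\label{eq:Duhamel}
u_m=N^{-\frac12}R\big(Su_{m+1}-S^*u_{m-1}\big),\qquad1\le m\le m_0,
\end{equation}
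where $R:=(\frac\lambda N+k\cdot\nabla_\eta+\frac\kappa N|\eta|^2)^{-1}$ is the resolvent of the free contraction semigroup,
\begin{equation}\label{eq:R}
Rf(k,\eta)=\int_0^\infty\exp\Big(-\frac{\lambda t}N-\frac\kappa N\int_0^t|\eta-sk|^2ds\Big)f(k,\eta-tk)\,dt.
\end{equation}
Inserting~\eqref{eq:Duhamel} for $m=1$ into $(\lambda+\kappa|\eta_0|^2)u_0=\hat\g+\sqrt NSu_1$, we get the exact equation
\begin{equation}\label{eq:reduced}
\big(\lambda+\eta_0\cdot(\kappa+K_N)\eta_0\big)u_0=\hat\g+\eta_0\cdot F,\qquad K_N:=J_0RJ_0^*,\qquad F:=J_0RSu_2.
\end{equation}
Both $K_N$ and $F$ are computed from the following formula, valid for $f$ on $\Dh^2$:
\begin{equation}\label{eq:JR}
J_0Rf(\eta_0)=\int_0^\infty\!\!\int b(\zeta)\,e^{-\Phi(t)/N}f(z_t)\,d\zeta\,dt,
\end{equation}
where
\begin{equation}\label{eq:zt}
z_t:=\big((-q,q),\eta(t)\big),\qquad\eta(t):=(\eta_0+tq,\xi-tq),\qquad\Phi(t):=\lambda t+\kappa\int_0^t|\eta(s)|^2ds.
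\end{equation}
The operator $K_N$ converges to $A_0$ by a direct computation (Section~\ref{sec:limit}). The main task is to show that $F$ is small (Section~\ref{sec:error}).

\subsection{Choice of the weight}
For $z=(k,\eta)\in\Dh^{m+1}$, define
\begin{equation}\label{eq:rho}
\Gamma(k):=\Big\{\sum_{j=1}^mt_jk_j:t_j\ge0\Big\},\qquad\rho(z):=\sqrt{\beta d}+\Big|\sum_{j=0}^m\eta_j\Big|+\dist\big(-\eta_0,\Gamma(k)\big),
\end{equation}
with $\Gamma=\{0\}$ if $m=0$. The value $\sqrt{\beta d}$ only serves to make $C_{m_0}$ independent of $\beta$ and $d$.

The motivation is as follows. Transport moves $-\eta_0$ in the direction $k_1+\ldots+k_m\in\Gamma(k)$, and creating a particle enlarges the cone. Neither process moves $-\eta_0$ away from $\Gamma(k)$. In contrast, formula~\eqref{eq:JR} only involves the points $z_t$, where $\rho$ grows like $t|q|$. Such points can only be reached through an annihilation, which shrinks the cone. But an annihilation multiplies the distance by a large factor only if the wave vector that disappears is close to a given subspace of dimension at most $m_0$. This wave vector is integrated over, so that case carries little mass when $d>m_0$. Section~\ref{sec:energy} turns this into an estimate.

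\subsection*{Notation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\Dh^{m+1})$, and $\jp x:=(1+|x|^2)^{1/2}$. The area of the parallelogram spanned by $x,y$ is denoted by $|x\wedge y|$. For functions of $\lambda=1+i\alpha$, we set $\tn u^2:=\int_\R\|u\|^2\frac{d\alpha}{2\pi}$. By Plancherel's theorem, $\tn u^2=\int_0^\infty e^{-2\tau}\|g(\tau)\|^2d\tau$ if $u$ is the Laplace transform of $g$.

\section{Weighted energy estimate}\label{sec:energy}

\subsection{Properties of the weight}
For $z\in\Dh^{m+1}$ and $\zeta=(q,\xi)$, set
\[E_z:=\Span(\eta_0,k_1,\ldots,k_m),\qquad\Theta_z(\zeta):=\Big(1+\frac{|\xi|}{\sqrt{\beta d}}\Big)\frac{|q|}{\dist(q,E_z)}\ge1.\]

\begin{lem}\label{lem:geom}
The map $t\mapsto\rho(k,\eta+tk)$ is nonincreasing. Moreover, if $z'=z\oplus_j\zeta$ with $q\notin E_z$, then
\[\rho(z')\le\Big(1+\frac{|\xi|}{\sqrt{\beta d}}\Big)\rho(z)\qquad\text{and}\qquad\rho(z)\le\Theta_z(\zeta)\rho(z').\]
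\end{lem}

\begin{proof}
Write $D(z):=\inf_{y\in\Gamma(k)}|\eta_0+y|$ for the last term in~\eqref{eq:rho}. Transport preserves $\sum_j\eta_j$ because $\sum_jk_j=0$. It does not increase $D$ because $\Gamma(k)-tk_0\subset\Gamma(k)$ for $t\ge0$. This proves the first claim.

The cone $\Gamma(k')$ is generated by $q$ and $k_1,\ldots,k_m$, with $k_j$ replaced by $k_j-q$ if $j\ge1$. Hence
\[\Gamma(k)\subset\Gamma(k')\subset\Gamma(k)+\R q.\]
The first inclusion gives $D(z')\le D(z)$. Next, for $y\in\Gamma(k)$ and $s\in\R$, the vector $x:=\eta_0+y$ lies in~$E_z$, so that
\[|q|\,|x+sq|\ge|q\wedge x|\ge|x|\dist(q,E_z).\]
By the second inclusion, this gives $|q|D(z')\ge D(z)\dist(q,E_z)$. Finally, the sum of the velocity frequencies changes by $\xi$ from $z$ to $z'$. Therefore
\[\rho(z')\le\rho(z)+|\xi|,\qquad\rho(z)\le\frac{|q|}{\dist(q,E_z)}\big(\rho(z')+|\xi|\big),\]
and we conclude using $\rho\ge\sqrt{\beta d}$.
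\end{proof}

To control velocity averages, we introduce the bounded function
\[a(q,\xi):=\arccot\Big(\frac{q\cdot\xi}{\sqrt\beta|q|}\Big)\in(0,\pi),\qquad\chi(q,\xi):=-q\cdot\nabla_\xi a(q,\xi)=\frac{|q|}{\sqrt\beta}\Big(1+\frac{(q\cdot\xi)^2}{\beta|q|^2}\Big)^{-1},\]
and we abbreviate $\chi_l(z):=\chi(k_l,\eta_l)$.

\begin{lem}\label{lem:coll}
Let $r>0$, $d>m_0+2r$, and $0\le j\le m<m_0$. For every function $f$ on $\Dh^{m+2}$,
\[\int_{\Dh^{m+1}}\Big(\int|b(\zeta)|\,\Theta_z(\zeta)^r\,|f(z\oplus_j\zeta)|\,d\zeta\Big)^2dz\le CC_\Vc\|\chi_{m+1}^{1/2}f\|^2,\]
where $C$ depends only on $m_0$ and $r$.
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality in $\zeta$, it suffices to bound the following by $CC_\Vc$, uniformly in $z$:
\[\int\frac{|b|^2\Theta_z^{2r}}\chi\,d\zeta=\sqrt\beta\int|q|\V(q)^2\Big(\frac{|q|}{\dist(q,E_z)}\Big)^{2r}\bigg(\int\Big(1+\frac{|\xi|}{\sqrt{\beta d}}\Big)^{2r}\Big(1+\frac{(q\cdot\xi)^2}{\beta|q|^2}\Big)\mu(\xi)^2d\xi\bigg)d^*q.\]
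As $\mu^2$ is the centered Gaussian density with covariance $\frac\beta4\Id$, the inner integral is bounded in terms of $r$ alone. As $\V$ is radial, it remains to bound the average of $\dist(\nu,E_z)^{-2r}$ over $\nu\in\mathbb S^{d-1}$.

We have $\dim E_z\le m+1\le m_0$, so $E_z$ is contained in a subspace $E$ of dimension $m_0$. Writing $\nu$ as a normalized Gaussian vector, we see that $\dist(\nu,E)^{-2}$ has the law of $1+|Z|^2/|Z'|^2$, where $Z$ and $Z'$ are independent standard Gaussian vectors in $\R^{m_0}$ and $\R^{d-m_0}$. Its $r$-th moment is finite for $d-m_0>2r$, and it decreases with $d$.
\end{proof}

\subsection{A priori estimates}
The following is the key estimate. Its proof also fixes the constant $C_{m_0}$ in~\eqref{eq:kappa0}.

\begin{prop}\label{prop:energy}
Let $r\in\{\frac14,6\}$, $d>m_0+2r$, and $p:=\theta r$. Then, for all $1\le m\le m_0$,
\[\tn{\chi_m^{1/2}\rho^pu_m}+\tn{\,|\eta|^{-1}\rho^pSu_m}\lesssim N^{-\frac12}\|\g\|_{H^p}.\]
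\end{prop}

\begin{proof}
For $L\ge1$, let $\rho_L:=\min\{\rho,L\}$, which also satisfies the conclusions of Lemma~\ref{lem:geom}. On each $\Dh^{m+1}$, consider the bounded symmetric weight
\[w:=\rho_L^{2p}\Big(1+\theta\sum_{l=1}^ma(k_l,\eta_l)\Big),\]
and set
\[\mathcal E:=\sum_{m=0}^{m_0}\int w|g_m|^2,\qquad X^2:=\sum_{m=1}^{m_0}\|\chi_m^{1/2}\rho_L^pg_m\|^2,\qquad Y^2:=\sum_{m=0}^{m_0}\||\eta|\rho_L^pg_m\|^2.\]
Since $\rho_L$ does not increase along transport, we have $-k\cdot\nabla_\eta w\ge\theta\rho_L^{2p}\sum_{l=1}^m\chi_l$. Applying~\eqref{eq:energy} to~\eqref{eq:hier} and summing over $m$, we obtain
\begin{equation}\label{eq:dE}
\mathcal E'+\theta NX^2+2\kappa Y^2\le2\sqrt N\,\Re\sum_{m=0}^{m_0-1}\big\langle g_m,\,wSg_{m+1}-S(wg_{m+1})\big\rangle.
\end{equation}

To estimate the commutator, let $z'=z\oplus_j\zeta$ and $y:=(\rho_L(z)/\rho_L(z'))^r$. By Lemma~\ref{lem:geom}, both $y$ and $y^{-1}$ are at most $\Theta_z(\zeta)^r$. Also, $|y^\theta-y^{-\theta}|\le\theta|y-y^{-1}|$ by convexity of $\sinh$ on $\R^+$. Hence
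\[\frac{|w(z)-w(z')|}{\rho_L(z)^p\rho_L(z')^p}\le|y^\theta-y^{-\theta}|+\theta\pi m_0\max\{y^\theta,y^{-\theta}\}\le(1+\pi m_0)\,\theta\,\Theta_z(\zeta)^r.\]
By definition of $S$, this gives the pointwise bound
\[\big|wSg_{m+1}-S(wg_{m+1})\big|(z)\le\sqrt{m_0}(1+\pi m_0)\,\theta\,|\eta|\rho_L(z)^p\sum_{j=0}^m\int|b|\,\Theta_z^r\,|\rho_L^pg_{m+1}|(z\oplus_j\zeta)\,d\zeta.\]
We now apply the Cauchy-Schwarz inequality and Lemma~\ref{lem:coll}. As $r$ takes only two values, there is a constant $C_{m_0}$, depending only on $m_0$, such that the right-hand side of~\eqref{eq:dE} is at most
\[2\theta\sqrt{NC_{m_0}C_\Vc}\,XY\le\tfrac\theta2NX^2+2\theta\kappa_0Y^2.\]
Since $\theta\kappa_0\le\kappa$, we conclude that $\mathcal E'+\frac\theta2NX^2\le0$. On $\Dh^1$ we have $\rho=\sqrt{\beta d}+2|\eta_0|$, so $\mathcal E(0)\lesssim\|\g\|_{H^p}^2$. Integrating in time and letting $L\uparrow\infty$, we find
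\[\sum_{m=1}^{m_0}\int_0^\infty\|\chi_m^{1/2}\rho^pg_m\|^2\,d\tau\lesssim N^{-1}\|\g\|_{H^p}^2.\]
The bound on the first term in the statement follows by Plancherel's theorem. For the second term, Lemma~\ref{lem:geom} gives $\rho(z)^p\le\Theta_z(\zeta)^r\rho(z\oplus_j\zeta)^p$, and Lemma~\ref{lem:coll} then yields $\||\eta|^{-1}\rho^pSu_m\|\lesssim\|\chi_m^{1/2}\rho^pu_m\|$.
\end{proof}

\section{Kinetic limit for the tagged particle}\label{sec:limit}
This section holds for all $d\ge2$, $m_0\ge1$, and $\kappa>0$. By~\eqref{eq:JR}, the operator $K_N$ acts on vector fields as
\begin{equation}\label{eq:KN}
K_Nh(\eta_0)=\int_0^\infty\!\!\int e^{-\Phi(t)/N}\V(q)^2\mu(\xi)\mu(\xi-tq)\,(q\otimes q)h(\eta_0+tq)\,d\zeta\,dt.
\end{equation}
Let $K_\infty$ be given by the same formula without the factor $e^{-\Phi(t)/N}$.

\begin{lem}\label{lem:K}
Uniformly in $\lambda\in1+i\R$ and $N\ge1$, we have
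\[\Re\langle h,K_Nh\rangle\ge0,\qquad\|K_Nh\|\lesssim\|h\|,\qquad\|\eta_0\cdot(K_N-K_\infty)h\|\lesssim\tfrac{|\lambda|}N\|\jp{\eta_0}^3h\|.\]
In the velocity variable, $K_\infty$ is multiplication by $A_0$. This matrix field is bounded together with all its derivatives.
\end{lem}

\begin{proof}
\noindent{\bf Step~1:} Estimates.\\
The resolvent of a contraction semigroup has nonnegative real part, so the same holds for $K_N=J_0RJ_0^*$. Next, we have $|e^{-\Phi/N}|\le1$ and $\int\mu(\xi)\mu(\xi-tq)\,d\xi=e^{-t^2|q|^2/(2\beta)}$. Minkowski's inequality in~\eqref{eq:KN} thus gives $\|K_Nh\|\lesssim\|h\|\int|q|\V(q)^2dq$.

For the last estimate, we use $|e^{-\Phi/N}-1|\le|\Phi|/N$. As $t|q|\le|\xi|+|\xi-tq|$, we have $\jp{\eta(s)}\lesssim\jp{\eta_0+tq}\jp\xi\jp{\xi-tq}$ for $0\le s\le t$. Therefore
\[|\eta_0||\Phi(t)|\lesssim|\lambda|\,t\,\jp{\eta_0+tq}^3\jp\xi^3\jp{\xi-tq}^3.\]
Using $\jp\xi^3\mu(\xi)\lesssim e^{-|\xi|^2/(2\beta)}$ and Minkowski's inequality again, we get
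\[\|\eta_0\cdot(K_N-K_\infty)h\|\lesssim\tfrac{|\lambda|}N\|\jp{\eta_0}^3h\|\int\V(q)^2\int_0^\infty t|q|^2e^{-t^2|q|^2/(4\beta)}\,dt\,dq.\]
The inner integral equals $2\beta$, and the estimate follows.

\medskip\noindent{\bf Step~2:} Identification of $K_\infty$.\\
Translation by $tq$ in $\eta_0$ corresponds to multiplication by $e^{itq\cdot v}$. Hence $K_\infty$ is multiplication by
\begin{equation}\label{eq:A0}
\int_0^\infty\!\!\int(q\otimes q)\V(q)^2e^{itq\cdot v-t^2|q|^2/(2\beta)}\,d^*q\,dt.
\end{equation}
Differentiation under the integral shows that all derivatives of this field are bounded. By the symmetry $q\mapsto-q$, we may replace $\int_0^\infty dt$ by $\frac12\int_\R dt$. By Fourier inversion,
\[\frac12\int_\R e^{itq\cdot v-t^2|q|^2/(2\beta)}\,dt=\pi\int\delta\big(q\cdot(v-v_*)\big)M(v_*)\,dv_*.\]
Finally, polar coordinates in the hyperplane $v^\perp$ give $\pi\int(q\otimes q)\V(q)^2\delta(q\cdot v)\,d^*q=B_0(v)$. Thus~\eqref{eq:A0} equals $B_0\ast M=A_0$.
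\end{proof}

\begin{lem}\label{lem:stab}
We have $\Err_N\lesssim N^{-1}\|\g\|_{H^4}+\tn F$.
\end{lem}

\begin{proof}
By~\eqref{eq:FP}, we have $\sqrt MG_0(\tau)=e^{-\tau\mathcal A}\g$ with $\mathcal A:=-\operatorname{div}((\kappa\Id+A_0)\nabla)$. This operator is self-adjoint and uniformly elliptic, with coefficients in $C_b^\infty$. The norm $\|(1+\mathcal A)^2\cdot\|_{L^2}$ is therefore equivalent to that of $H^4$, and $\|e^{-\tau\mathcal A}\g\|_{H^4}\lesssim\|\g\|_{H^4}$. Denoting by $\psi$ the Fourier-Laplace transform of $\sqrt MG_0$, we deduce
\[\big(\lambda+\eta_0\cdot(\kappa+K_\infty)\eta_0\big)\psi=\hat\g,\qquad\tn{\jp{\eta_0}^4\psi}\lesssim\|\g\|_{H^4}.\]
The difference $\varphi:=u_0-\psi$ satisfies $\tn\varphi=\Err_N$ and, by~\eqref{eq:reduced},
\[\big(\lambda+\eta_0\cdot(\kappa+K_N)\eta_0\big)\varphi=H+\eta_0\cdot F,\qquad H:=\eta_0\cdot(K_\infty-K_N)\eta_0\psi.\]
We test this equation with $\varphi$, which is allowed since $\jp{\eta_0}\varphi\in L^2$. By positivity of $K_N$, the real part bounds $\kappa\|\eta_0\varphi\|^2$ by $\|\varphi\|\|H\|+\|\eta_0\varphi\|\|F\|$. As $K_N$ is bounded, taking the modulus then gives
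\[|\lambda|\|\varphi\|^2+\|\eta_0\varphi\|^2\lesssim\|\varphi\|\|H\|+\|\eta_0\varphi\|\|F\|.\]
By Young's inequality, $|\lambda|\ge1$, and Lemma~\ref{lem:K}, it follows that
\[\|\varphi\|\lesssim|\lambda|^{-1}\|H\|+\|F\|\lesssim N^{-1}\|\jp{\eta_0}^4\psi\|+\|F\|.\]
It remains to take the $L^2$ norm in $\alpha$.
\end{proof}

\section{Error analysis}\label{sec:error}
We now estimate $F=J_0RSu_2$. This vanishes if $m_0=1$, so we assume $m_0\ge2$ in the next two lemmas.

\subsection{One Duhamel step}

\begin{lem}\label{lem:one}
If $d\ge m_0+1$, then $\tn F\lesssim N^{-\frac\theta{12}}\|\g\|_{H^1}$.
\end{lem}

\begin{proof}
Let $p:=\theta/4$ and $f:=|\eta|^{-1}\rho^p|Su_2|$. Proposition~\ref{prop:energy} with $r=\frac14$ gives $\tn f\lesssim N^{-1/2}\|\g\|_{H^1}$. It thus suffices to prove $\|F\|^2\lesssim N^{1-2p/3}\|f\|^2$ for each $\lambda$.

At the point $z_t$ in~\eqref{eq:zt}, the cone is $\R^+q$ and the velocity frequencies add up to $\eta_0+\xi$. Hence $\rho(z_t)\ge|\eta_0|-|\xi|$ and $\rho(z_t)\ge t|q|-|\eta_0|$. It follows that $|\eta(t)|\lesssim\jp\xi\rho(z_t)$, and so
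\[|Su_2(z_t)|\lesssim\jp\xi|\eta(t)|^{1-p}f(z_t).\]
Inserting this into~\eqref{eq:JR} and using the Cauchy-Schwarz inequality, we get $|F(\eta_0)|^2\lesssim I_1(\eta_0)I_2(\eta_0)$, where
\begin{align*}
I_1&:=\int|q|\V(q)^2\jp\xi^2\mu(\xi)\int_0^\infty|\eta(t)|^{2-2p}e^{-2\Re\Phi(t)/N}\,dt\,d\zeta,\\
I_2&:=\int|q|\mu(\xi)\int_0^\infty f(z_t)^2\,dt\,d\zeta.
\end{align*}
Since $\Re\Phi'(t)\ge\kappa|\eta(t)|^2$ and $\Re\Phi(t)\ge\kappa\int_0^t|\xi-sq|^2ds\ge\frac\kappa{12}t^3|q|^2$, we have
\[\int_0^\infty|\eta(t)|^2e^{-2\Re\Phi(t)/N}dt\le\frac N{2\kappa},\qquad\int_0^\infty e^{-2\Re\Phi(t)/N}dt\lesssim N^\frac13|q|^{-\frac23}.\]
By H\"older's inequality, the time integral in $I_1$ is $\lesssim N^{1-2p/3}|q|^{-2p/3}$. Thus $I_1\lesssim N^{1-2p/3}$ uniformly in~$\eta_0$. For $I_2$, the change of variables $(\eta_0,\xi)\mapsto\eta(t)$ gives
\[\int I_2\,d\eta_0=\int_{\Dh^2}f(k,\eta)^2\Big(\int_0^\infty|k_1|\,\mu(\eta_1+tk_1)\,dt\Big)\lesssim\|f\|^2.\qedhere\]
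\end{proof}

\subsection{Two Duhamel steps}

\begin{lem}\label{lem:two}
If $d\ge m_0+13$ and $\kappa\ge\kappa_0$, then $\tn F\lesssim N^{-1}\|\g\|_{H^6}$.
\end{lem}

\begin{proof}
Here $\theta=1$, and Proposition~\ref{prop:energy} applies with $p=r=6$. By~\eqref{eq:Duhamel} for $m=2$,
\[F=N^{-\frac12}J_0RSRh,\qquad h:=Su_3-S^*u_1,\]
where $u_3=0$ if $m_0=2$. On $\Dh^3$, define the symmetric weights
\[\ell(k):=\min\big\{1,\dist(0,[k_1,k_2])\big\},\qquad W:=\ell^\frac12\jp\eta^{-2}\rho^6,\]
where $[k_1,k_2]$ is the segment joining $k_1$ and $k_2$. The lemma follows from the next two steps.

\medskip\noindent{\bf Step~1:} Proof that $\tn{Wh}\lesssim N^{-1/2}\|\g\|_{H^6}$.\\
Since $W\le|\eta|^{-1}\rho^6$, the term $Su_3$ is covered by Proposition~\ref{prop:energy}. For $S^*u_1$, let $z=(k,\eta)\in\Dh^2$ and $z'=z\oplus_j\zeta$. The vector $k_1$ is an endpoint of $[k_1',k_2']$ if $j=0$, and twice its midpoint if $j=1$. In both cases, $\ell(k')\le|k_1|$. Using also $\jp{\eta'}\ge\jp\eta$ and Lemma~\ref{lem:geom}, we find
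\[|\eta_j|W(z')\lesssim\jp\xi^6|k_1|^\frac12\jp\eta^{-1}\rho(z)^6\lesssim\jp\xi^6\chi_1(z)^\frac12\rho(z)^6.\]
As $\jp\xi^6b\in L^2$ and $W$ commutes with $\operatorname{Sym}$, formula~\eqref{eq:Sstar} yields $\|WS^*u_1\|\lesssim\|\chi_1^{1/2}\rho^6u_1\|$. This term is also covered by Proposition~\ref{prop:energy}.

\medskip\noindent{\bf Step~2:} Proof that $\|J_0RSRh\|\lesssim\|Wh\|$.\\
Bounding the exponentials in~\eqref{eq:R} and~\eqref{eq:JR} by $1$, we have
\begin{equation}\label{eq:two}
|J_0RSRh(\eta_0)|\le\sqrt2\sum_{j=0}^1\int_{(\R^+)^2}\iint|b(\zeta)||b(\zeta')|\,|\eta(t)|\,|h(k',\eta')|\,d\zeta\,d\zeta'\,dt\,dt'.
\end{equation}
Here $\zeta'=(q',\xi')$, the wave vectors $k'$ are those of $z_t\oplus_j\zeta'$, and
\[(k_1',k_2')=\begin{cases}(q,q'),&j=0,\\(q-q',q'),&j=1,\end{cases}\qquad\eta':=(\eta_0+tq,\xi-tq,\xi')-t'k'.\]
In particular, $\sum_i\eta_i'=\eta_0+\xi+\xi'$ and $\eta_0'=\eta_0+tq+t'(k_1'+k_2')$, where $q$ is either $k_1'$ or $k_1'+k_2'$. For $y\in\Gamma(k')$, we can therefore write $\eta_0'+y=\eta_0+c_1k_1'+c_2k_2'$ with $c_1,c_2\ge0$ and $c_1+c_2\ge t+t'$. With $\ell=\ell(k')$, this shows that
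\[\rho(k',\eta')\ge|\eta_0|-|\xi|-|\xi'|,\qquad\rho(k',\eta')\ge(t+t')\ell-|\eta_0|.\]
Setting $\sigma:=1+|\eta_0|+(t+t')\ell$ and $\Xi:=\jp\zeta\jp{\zeta'}$, we deduce
\[\rho(k',\eta')\gtrsim\sigma/\Xi,\qquad|\eta(t)|+\jp{\eta'}\lesssim\Xi\sigma/\ell.\]
By definition of $W$, it follows that
\[|\eta(t)|\,|h(k',\eta')|\lesssim\Xi^9\ell^{-\frac72}\big(1+(t+t')\ell\big)^{-3}|Wh|(k',\eta').\]

Insert this into~\eqref{eq:two}. For fixed $q,q',t,t'$, the map $(\eta_0,\xi,\xi')\mapsto\eta'$ is a translation. We take the $L^2$ norm in $\eta_0$, using Minkowski's inequality in $q,q',t,t'$ and the Cauchy-Schwarz inequality in $\xi,\xi'$. The time integrals contribute $\frac12\ell^{-2}$, so that
\[\|J_0RSRh\|\lesssim\sum_{j=0}^1\iint\jp q^{10}\jp{q'}^{10}|\V(q)\V(q')|\,\ell^{-\frac{11}2}\,\|(Wh)(k',\cdot)\|_{L^2(\R^{3d})}\,dq\,dq'.\]
The map $(q,q')\mapsto(k_1',k_2')$ preserves measure. By the Cauchy-Schwarz inequality, it only remains to check that $\ell^{-11}$ is integrable against rapidly decaying functions of $(q,q')$. The distance from $0$ to the line through $k_1',k_2'$ is
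\[\frac{|k_1'\wedge k_2'|}{|k_1'-k_2'|}\ge\frac{|q|\dist(q',\R q)}{|q|+2|q'|}.\]
The required integrability thus holds as soon as $d-1>11$, which is the case here.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
If $m_0=1$, then $F=0$, and Lemma~\ref{lem:stab} gives both~(i) and~(ii) for all $d\ge2$ and $\kappa>0$. If $m_0\ge2$, then~(i) follows from Lemmas~\ref{lem:stab} and~\ref{lem:one}, and~(ii) follows from Lemmas~\ref{lem:stab} and~\ref{lem:two}.\qed

\end{document}
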